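\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The inertia ellipsoids of a convex body and of its polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The determinant form of Kuperberg's conjecture is disproved: for a symmetric convex body and its polar, the product of the volumes of the inertia ellipsoids can exceed its Euclidean value by an exponential factor, and the excess can occur in all directions at once. The optimal exponential rate is found for bodies with the symmetries of the cube or of the regular simplex.
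\end{abstract}

\section{Introduction}

Let $K$ be a convex body in $\R^n$ with centroid at the origin, and let
$K^\circ=\{y:\ip xy\le 1\text{ for all }x\in K\}$ be its polar. Take independent random vectors $X$ and $Y$, uniformly distributed in $K$ and $K^\circ$, with covariance matrices $\Sigma_K$ and $\Sigma_{K^\circ}$. The eigenvalues $\lambda_1,\ldots,\lambda_n$ of
\[
(n+2)^2\,\Sigma_K\Sigma_{K^\circ}
\]
are positive and do not change under invertible linear maps of $K$. For an ellipsoid, and also for a simplex, they all equal $1$. Their geometric mean will be denoted by $\lambda(K)$.

The number $\lambda(K)^{n/2}$ is the product of the volumes of the inertia ellipsoids of $K$ and $K^\circ$, divided by the same product for the ball. In terms of the isotropic constant $L_K=(\det\Sigma_K)^{1/(2n)}|K|^{-1/n}$,
\begin{equation}\label{eq:iso}
\sqrt{\lambda(K)}=(n+2)\,L_KL_{K^\circ}\,(|K|\,|K^\circ|)^{1/n}.
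\end{equation}

Kuperberg \cite{Ku} conjectured that ellipsoids maximize $\E\ip XY^2$ among symmetric bodies, that is,
\begin{equation}\label{eq:trace}
\frac{\lambda_1+\cdots+\lambda_n}{n}\le 1 .
\end{equation}
He observed that, together with the Bourgain--Milman inequality \cite{BM}, this would bound the isotropic constant. As \eqref{eq:iso} shows, such an application needs only the weaker determinant form
\begin{equation}\label{eq:det}
\lambda(K)\le 1,
\end{equation}
which is a strengthening of the Blaschke--Santal\'o inequality. Klartag \cite{K18} refuted \eqref{eq:trace} by an unconditional body with one exceptional coordinate, responsible for an eigenvalue of order $n^2$. A single eigenvalue of this size alters the geometric mean only by a factor $1+o(1)$, so \eqref{eq:det} is not affected. One is then led to ask whether \eqref{eq:det} is true, or at least whether \eqref{eq:trace} is true for bodies whose symmetries rule out exceptional directions. We know of no earlier answer to either question. Both answers turn out to be negative.

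\begin{theorem}\label{thm:main}
For every $n\ge 8$, there is a convex body $K\subset\R^n$, invariant under permutations and sign changes of the coordinates, with
\[
\lambda_1=\cdots=\lambda_n\ \ge\ \frac{32}{27}\Bigl(\frac{\sqrt n-1}{\sqrt n+1}\Bigr)^2 .
\]
In particular, \eqref{eq:det} fails in every dimension $n\ge 600$.
\end{theorem}

The body is explicit. With $\Phi(t)=t+(1-t)\log(1-t)$ and $r=\frac34+\frac{2}{3\sqrt n}$, it is the convex hull of the cube $[-r,r]^n$ and the Orlicz ball
\begin{equation}\label{eq:orlicz}
A=\Bigl\{x\in[-1,1]^n:\ \sum_{i=1}^n\Phi(|x_i|)\le \frac n4+\frac{\sqrt n}{3}\Bigr\}.
\end{equation}

The constant $32/27$ cannot be improved under these symmetries, and there is a companion result for the simplex. Denote by $\mathcal C_n$ the class of convex bodies in $\R^n$ invariant under permutations and sign changes of the coordinates. Denote by $\mathcal S_n$ the class of permutation invariant convex bodies in the $n$-dimensional space
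\[
H_n=\{x\in\R^{n+1}:x_1+\cdots+x_{n+1}=0\},
\]
with polarity taken inside $H_n$. Both groups act irreducibly. Hence, in either class, $K$ and $K^\circ$ are centered and all $\lambda_i$ equal $\lambda(K)$.

\begin{theorem}\label{thm:sharp}
As $n\to\infty$,
\[
\sup_{K\in\mathcal C_n}\lambda(K)\to\frac{32}{27}=1.185\ldots,\qquad
\sup_{K\in\mathcal S_n}\lambda(K)\to\Bigl(\frac{\pi^2}{6}-1\Bigr)^{-2}=2.404\ldots
\]
\end{theorem}

For arbitrary bodies we do not determine the optimal constants, but they cannot be much larger.

\begin{theorem}\label{thm:upper}
Every convex body $K\subset\R^n$ with centroid at the origin satisfies
\[
\frac1n\sum_{i=1}^n\sqrt{\lambda_i}\le\frac53 .
\]
If $K$ is symmetric, $5/3$ may be replaced by $8/7$.
\end{theorem}

Let us place these statements among earlier results. Inequality \eqref{eq:trace} holds for the unit balls of $\ell_p^n$, as shown by Alonso-Guti\'errez \cite{AG}. If one does not divide by the volumes, the ellipsoid is extremal: Ball's conjecture on the integral of $\ip xy^2$ over $K\times K^\circ$ was proved by B\"or\"oczky, Patsalos and Saroglou \cite{BPS}; see also \cite{In} for related inequalities for inertia ellipsoids. The boundedness of $\lambda(K)$ by some universal constant follows from \eqref{eq:iso}, the Blaschke--Santal\'o inequality and the slicing theorem of Klartag and Lehec \cite{KL}, whose sharp form appears in \cite{OAI}. What is at issue is therefore the value of the constant. By \eqref{eq:iso} and the arithmetic--geometric mean inequality, the three theorems locate it as follows.

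\begin{cor}
Let $c_n$ be the supremum of $(n+2)L_KL_{K^\circ}(|K||K^\circ|)^{1/n}$ over symmetric convex bodies in $\R^n$, and $C_n$ the supremum over centered ones. Then, for all large $n$,
\[
1.088<c_n<1.143,\qquad 1.550<C_n<1.667 .
\]
\end{cor}

Klartag \cite{K18} also proved that $\min_i\lambda_i\ge1$ at every local minimizer of the volume product. For large $n$, the bodies of Theorem \ref{thm:main} satisfy this condition strictly, although their volume product is exponentially larger than that of the cube.

Our construction develops an idea from the counterexample in \cite{K18}: one may trim a body while keeping a fixed share of its volume, and thereby enlarge the polar substantially. There the cross-polytope is trimmed by a Euclidean ball. We trim by a level set of a Kantorovich potential, so that Young's inequality takes the place of the Cauchy--Schwarz inequality. This is what carries $\lambda(K)$ beyond $1$, and it gives the optimal gain in the classes $\mathcal C_n$ and $\mathcal S_n$. Theorem \ref{thm:upper} rests on an estimate of Kipp and Milman \cite{KM}.

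We start on the line, where the two constants of Theorem \ref{thm:sharp} arise from extremal correlations of log-concave laws (Section \ref{sec:line}). The trimming principle is stated in Section \ref{sec:trim} and applied to the cube and the simplex in Section \ref{sec:ex}. Sections \ref{sec:red} and \ref{sec:gauss} contain the upper bounds, and the pieces are assembled in Section \ref{sec:proofs}.

\section{One-dimensional correlation inequalities}\label{sec:line}

In this section, inner products and norms are those of $L^2(0,1)$, and
$\cos(f,g)=\ip fg/(\|f\|\,\|g\|)$. For positive $C^1$ functions on $(0,1)$, write $f\preceq g$ when $g/f$ is nondecreasing, or equivalently, when $(\log f)'\le(\log g)'$.

\begin{lem}\label{lem:order}
If $f,h\in L^2(0,1)$ and $f\preceq g_j\preceq h$ for $j=1,2$, then
\[
\cos(g_1,g_2)\ge\cos(f,h).
\]
\end{lem}

\begin{proof}
A function $g$ with $f\preceq g\preceq h$ is bounded by a multiple of $f$ on $(0,\frac12]$ and by a multiple of $h$ on $[\frac12,1)$, so it lies in $L^2$.

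If $a\preceq b\preceq c$, then $b/a$ is nondecreasing and $b/c$ is nonincreasing. Chebyshev's integral inequality for the measure $a(u)c(u)\,du$ gives $\|b\|^2\ip ac\le\ip ab\ip bc$, that is,
\begin{equation}\label{eq:cheb}
\cos(a,c)\le\cos(a,b)\cos(b,c).
\end{equation}

Now define $g_+$ and $g_-$ so that their logarithmic derivatives are the maximum and the minimum of $(\log g_1)'$ and $(\log g_2)'$. Normalize them by $g_+g_-=g_1g_2=:P$. Then $f\preceq g_-\preceq g_+\preceq h$, and two applications of \eqref{eq:cheb} yield
\[
\cos(f,h)\le\cos(f,g_+)\le\cos(g_-,g_+).
\]
For $s<t$, put
\[
R=\frac{g_1(t)g_2(s)}{g_1(s)g_2(t)},\qquad R_+=\frac{g_+(t)g_-(s)}{g_+(s)g_-(t)} .
\]
Since $\log R_+=\int_s^t|(\log (g_1/g_2))'|\ge|\log R|$, we have $R+1/R\le R_++1/R_+$. Hence
\[
\|g_1\|^2\|g_2\|^2=\iint_{s<t}P(s)P(t)\Bigl(R+\frac1R\Bigr)\,ds\,dt\le\|g_+\|^2\|g_-\|^2 .
\]
As $\ip{g_1}{g_2}=\ip{g_+}{g_-}$, it follows that $\cos(g_-,g_+)\le\cos(g_1,g_2)$.
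\end{proof}

\begin{prop}\label{prop:line}
Let $\xi_1$ and $\xi_2$ have log-concave densities on $\R$, with mean zero and variance one.

\textup{(a)} The quantile functions $q_1,q_2$ of $\xi_1,\xi_2$ satisfy $\ip{q_1}{q_2}\ge\frac{\pi^2}{6}-1$.

\textup{(b)} If both densities are even, the quantile functions $q_1,q_2$ of $|\xi_1|,|\xi_2|$ satisfy $\ip{q_1}{q_2}\ge\sqrt{27/32}$.
\end{prop}

\begin{proof}
For (b), let $F$ be the distribution function of $|\xi_j|$. Then $F$ is concave and $-\log(1-F)$ is convex on $[0,\infty)$, and both vanish at $0$. So $F(x)/x$ is nonincreasing and $-\log(1-F(x))/x$ is nondecreasing. In other words,
\[
u\preceq q_j(u)\preceq-\log(1-u).
\]
The outer functions have squared norms $1/3$ and $2$, and inner product $3/4$. Their cosine is $\sqrt{27/32}$, and Lemma \ref{lem:order} applies.

For (a), we pass to mean residual lifetimes. Given $q_j\in L^2(0,1)$, put
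\[
M_j(u)=\frac1{1-u}\int_u^1q_j(s)\,ds,\qquad m_j=M_j-q_j .
\]
One checks that $((1-u)M_1M_2)'=m_1m_2-q_1q_2$, while $(1-u)M_1M_2\to0$ as $u\to1$ by the Cauchy--Schwarz inequality. Integration gives the classical identity
\begin{equation}\label{eq:isom}
\ip{m_1}{m_2}=\ip{q_1}{q_2}-\int_0^1q_1\int_0^1q_2 .
\end{equation}
In our situation, therefore, $\|m_j\|=1$ and $\ip{q_1}{q_2}=\cos(m_1,m_2)$.

By log-concavity, $I_j=1/q_j'$ is positive and concave on $(0,1)$; see \cite[Proposition A.1]{Bo}. Thus $(1-s)/I_j(s)$ is nonincreasing and $s/I_j(s)$ is nondecreasing. Compare
\[
m_j(u)=\frac1{1-u}\int_u^1\frac{1-s}{I_j(s)}\,ds
\quad\text{with}\quad
m_0(u)=\frac1{1-u}\int_u^1\frac{1-s}{s}\,ds=\frac{-\log u}{1-u}-1 .
\]
Here $m_j(u)$ is the average of $(1-s)/I_j(s)$ over $(u,1)$. The ratio $m_j(u)/m_0(u)$ is the average of $s/I_j(s)$ over $(u,1)$ with the weight $(1-s)/s$. Consequently $m_0\preceq m_j\preceq1$.

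The function $m_0$ corresponds to $q_0(u)=\log u$, so $\|m_0\|=1$ by \eqref{eq:isom}. Lemma \ref{lem:order} now gives
\[
\cos(m_1,m_2)\ge\cos(m_0,1)=\int_0^1m_0(u)\,du=\frac{\pi^2}{6}-1 .\qedhere
\]
\end{proof}

Equality is attained in (a) by an exponential law and its reflection, and in (b) by the uniform and the two-sided exponential laws. These pairs dictate the examples below.

\section{Trimming a body and its polar}\label{sec:trim}

Two elementary facts will be used repeatedly. If a random variable $\xi$ has mean $a$ and standard deviation at most $s$, then
\begin{equation}\label{eq:cant}
\PP\{\xi\le a+s\}\ge\tfrac12,\qquad \PP\{\xi\ge a-s\}\ge\tfrac12
\end{equation}
by Cantelli's inequality. Moreover, for every event $D$ of probability $p\ge\frac12$,
\begin{equation}\label{eq:cond}
\E(\xi\mid D)\ge a-s,
\end{equation}
because $|\Cov(\xi,1_D)|\le s\sqrt{p(1-p)}\le sp$.

For a convex body $C$ and a vector $X$ uniform in $C$, put
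\[
v(C)=\frac{\sqrt{\Var(|X|^2)}}{\E|X|^2}.
\]

\begin{prop}\label{prop:trim}
Let $C$ belong to $\mathcal C_n$ or to $\mathcal S_n$, with $v(C),v(C^\circ)\le1$. Let $A\subset C$ and $B\subset C^\circ$ be compact sets with $|A|\ge|C|/2$ and $|B|\ge|C^\circ|/2$, where $A$ is invariant under the corresponding group. Suppose that, for some $r\in(0,1]$,
\[
\ip xy\le r\qquad\text{for all }x\in A,\ y\in B .
\]
Then $K=\conv(A\cup rC)$ belongs to the same class as $C$, and
\[
\lambda(K)\ge r^{-2}\,(1-v(C))\,(1-v(C^\circ))\,\lambda(C).
\]
\end{prop}

\begin{proof}
We have $K^\circ=A^\circ\cap r^{-1}C^\circ$, and $r^{-1}B\subset A^\circ$ by assumption. Hence
\[
A\subset K\subset C,\qquad B\subset rK^\circ\subset C^\circ .
\]
So the uniform distributions on $K$ and on $rK^\circ$ are obtained from those on $C$ and on $C^\circ$ by conditioning on events of probability at least $\frac12$. Applying \eqref{eq:cond} to the squared Euclidean norm, we get
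\[
\tr\Sigma_K\ge(1-v(C))\tr\Sigma_C,\qquad
r^2\tr\Sigma_{K^\circ}\ge(1-v(C^\circ))\tr\Sigma_{C^\circ}.
\]
All four covariance matrices are scalar, and it remains to multiply the two inequalities.
\end{proof}

If $A$ and $B$ are cut out by Euclidean balls of the typical radii, the Cauchy--Schwarz inequality allows $r^2\approx\lambda(C)$, which leads only to the value $1$. To do better, one has to use the fact that typical points of $C$ and of $C^\circ$ have differently shaped coordinate profiles, and so are never nearly parallel.

\section{The cube and the simplex}\label{sec:ex}

Throughout this section, $\xi_1,\ldots,\xi_{n+1}$ are independent standard exponential variables, and $W=\xi_1+\cdots+\xi_{n+1}$. Recall that the vector $(\xi_i/W)_i$ is independent of $W$, and that for $k=k_1+\cdots+k_{n+1}$,
\begin{equation}\label{eq:dir}
\E\prod_i\Bigl(\frac{\xi_i}{W}\Bigr)^{k_i}=\frac{\prod_ik_i!}{(n+1)(n+2)\cdots(n+k)} .
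\end{equation}

\begin{prop}\label{prop:cube}
For $n\ge8$, some $K\in\mathcal C_n$ satisfies
\[
\lambda(K)\ge\frac{32}{27}\Bigl(\frac{\sqrt n-1}{\sqrt n+1}\Bigr)^2 .
\]
\end{prop}

\begin{proof}
Take $C=[-1,1]^n$, so that $C^\circ$ is the unit ball of $\ell_1^n$. If $Y$ is uniform in $C^\circ$, we may assume that $|Y_i|=\xi_i/W$ for $i\le n$. By \eqref{eq:dir},
\[
\E Y_1^2=\frac{2}{(n+1)(n+2)},\qquad
v(C^\circ)^2=\frac{n^2+5n+10}{n(n+3)(n+4)}\le\frac1n .
\]
Also $\Sigma_C=\frac13\,\mathrm{Id}$ and $v(C)^2=\frac4{5n}$. In particular, $\lambda(C)\ge\frac23$.

Let $A$ be the set \eqref{eq:orlicz}. For $U$ uniform in $[0,1]$,
\[
\E\Phi(U)=\frac14,\qquad \Var\Phi(U)=\frac7{54}-\frac1{16}=\frac{29}{432}<\frac19 .
\]
Hence $|A|\ge|C|/2$ by \eqref{eq:cant}.

Put $r=\frac34+\frac2{3\sqrt n}$, which is at most $1$ for $n\ge8$, and let
\[
B=\{y\in C^\circ:\ip xy\le r\text{ for all }x\in A\}.
\]
Since $\Phi'(t)=-\log(1-t)$, Young's inequality reads
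\[
ts\le\Phi(t)+\Phi^*(s),\qquad \Phi^*(s)=s-1+e^{-s}\qquad(0\le t\le1,\ s\ge0).
\]
Thus, for every $x\in A$,
\[
W\ip xY\le\sum_{i=1}^n|x_i|\,\xi_i\le\frac n4+\frac{\sqrt n}3+\sum_{i=1}^n\Phi^*(\xi_i).
\]
It follows that $Y\in B$ whenever
\begin{equation}\label{eq:event}
\sum_{i=1}^n\bigl(\Phi^*(\xi_i)-r\xi_i\bigr)\le-\frac n4-\frac{\sqrt n}3 .
\end{equation}
The sum on the left has mean $n(\frac12-r)=-\frac n4-\frac23\sqrt n$. Each of its terms has variance
\[
\Var\bigl((1-r)\xi_1+e^{-\xi_1}\bigr)=(1-r)^2-\frac{1-r}2+\frac1{12}\le\frac1{12}<\frac19,
\]
because $0\le1-r\le\frac14$. By \eqref{eq:cant}, the event \eqref{eq:event} has probability at least $\frac12$, so $|B|\ge|C^\circ|/2$.

Finally, $r\le\frac34(1+n^{-1/2})$, and Proposition \ref{prop:trim} gives
\[
\lambda(K)\ge\frac{16}{9}\cdot\frac{(1-n^{-1/2})^2}{(1+n^{-1/2})^2}\cdot\frac23 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:simplex}
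For $n\ge32$, some $K\in\mathcal S_n$ satisfies
\[
\lambda(K)\ge\Bigl(\frac{1-2/\sqrt n}{\pi^2/6-1+2/\sqrt n}\Bigr)^2 .
\]
\end{prop}

\begin{proof}
Write $N=n+1$ and take the simplex $C=\{x\in H_n:x_i\ge-1\text{ for all }i\}$, for which $C^\circ=-C/N$. A uniform point of $C$ has coordinates $a_i-1$, where $a_i=N\xi_i/W$. From \eqref{eq:dir},
\[
\Sigma_C=\frac{N}{n+2}\,\mathrm{Id},\qquad
v(C)^2=v(C^\circ)^2=\frac{4N^2}{(N-1)(N+2)(N+3)}\le\frac4n ,
\]
and so $\lambda(C)=1$.

Consider the increasing concave function
\[
\Psi(a)=-\int_0^a\log(1-e^{-s})\,ds,\qquad \Psi(\infty)=\frac{\pi^2}6 .
\]
The symmetric region $D=\{(s,t)\in(0,\infty)^2:e^{-s}+e^{-t}>1\}$ has area $\pi^2/6$. Its parts with $s\le a$ and with $t\le b$ have areas $\Psi(a)$ and $\Psi(b)$, and their intersection lies in $[0,a]\times[0,b]$. This proves
\begin{equation}\label{eq:young}
ab\ge\Psi(a)+\Psi(b)-\frac{\pi^2}6,\qquad a,b\ge0 .
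\end{equation}
Define
\[
A=\Bigl\{x\in C:\ \frac1N\sum_{i=1}^N\Psi(1+x_i)\ge1-\frac1{\sqrt n}\Bigr\},\qquad B=-\frac1NA .
\]
For $x,x'\in A$, inequality \eqref{eq:young} yields
\[
\Bigl\langle x,-\frac{x'}N\Bigr\rangle=1-\frac1N\sum_{i=1}^N(1+x_i)(1+x_i')
\le\frac{\pi^2}6-1+\frac2{\sqrt n}=:r,
\]
and $r\le1$ for $n\ge32$.

It remains to check that $|A|\ge|C|/2$. Since $\xi_1=a_1\cdot W/N$, where $W/N$ has mean one and is independent of $a_1$, Jensen's inequality gives
\[
\E\Psi(a_1)\ge\E\Psi(\xi_1)=-\int_0^\infty e^{-s}\log(1-e^{-s})\,ds=1 .
\]
Given $a_1$, the variable $a_2$ is $N-a_1$ times a variable independent of $a_1$. So $\E(\Psi(a_2)\mid a_1)$ is nonincreasing in $a_1$, and $\Cov(\Psi(a_1),\Psi(a_2))\le0$. As $0\le\Psi\le\pi^2/6$,
\[
\Var\Bigl(\frac1N\sum_{i=1}^N\Psi(a_i)\Bigr)\le\frac1N\Bigl(\frac{\pi^2}{12}\Bigr)^2\le\frac1n .
\]
Now apply \eqref{eq:cant}, and then Proposition \ref{prop:trim}.
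\end{proof}

\section{Reduction to the line}\label{sec:red}

For the upper bounds in Theorem \ref{thm:sharp}, we show that the ordered coordinates of a random point of $K$ follow the quantile function of a single coordinate. The tool is Klartag's theorem \cite{K23}: an isotropic log-concave vector $V$ in dimension $n\ge2$ satisfies $\Var g(V)\le c\log n$ for every $1$-Lipschitz function $g$. In this section, $c$ denotes universal constants.

Let $K$ be in $\mathcal C_n$ or $\mathcal S_n$, and let $N$ be the number of coordinates, that is, $n$ or $n+1$. Let $X$ be uniform in $K$, and write $\Sigma_K=\sigma_K^2\,\mathrm{Id}$ and $s_K^2=\E X_1^2$. In both cases $Ns_K^2=n\sigma_K^2$. Put
\[
Z_i=|X_i|/s_K\quad\text{if }K\in\mathcal C_n,\qquad Z_i=X_i/s_K\quad\text{if }K\in\mathcal S_n .
\]
Denote by $F$ and $q_K$ the distribution and quantile functions of $Z_1$. Denote by $\widehat F$ and $\widehat q_K$ those of the empirical measure $\frac1N\sum_i\delta_{Z_i}$.

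\begin{lem}\label{lem:emp}
With $\varepsilon_n=c\,(\log n/n)^{1/16}$, we have $\E\|\widehat q_K-q_K\|_2\le\varepsilon_n$.
\end{lem}

\begin{proof}
The variable $X_1/s_K$ is log-concave with mean zero and variance one. Its density is therefore at most $1$ and its fourth moment is at most $c$. So $Z_1$ has density at most $2$, and $\E Z_1^4\le c$.

Let $\eta=\sqrt{c\log n/n}$. For a $1$-Lipschitz function $\psi$, the average $\frac1N\sum_i\psi(Z_i)$ is an $n^{-1/2}$-Lipschitz function of the isotropic vector $X/\sigma_K$. Its standard deviation is thus at most $\eta$.

Apply this to a $(1/h)$-Lipschitz function lying between the indicators of $(-\infty,t]$ and $(-\infty,t+h]$. We obtain $\E(\widehat F(t)-F(t))_+\le2h+\eta/h$. Since $\E\widehat F=F$, the choice $h=\sqrt\eta$ gives
\[
\E|\widehat F(t)-F(t)|\le6\sqrt\eta .
\]
The same expectation is at most $2\min\{F(t),1-F(t)\}\le ct^{-4}$. Therefore
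\[
\E\|\widehat q_K-q_K\|_1=\int_{-\infty}^\infty\E|\widehat F(t)-F(t)|\,dt\le c\,\eta^{3/8}.
\]
On the other hand, $\E\|\widehat q_K\|_4^4=\|q_K\|_4^4=\E Z_1^4\le c$. By H\"older's inequality,
\[
\E\|\widehat q_K-q_K\|_2^2\le\bigl(\E\|\widehat q_K-q_K\|_1\bigr)^{2/3}\bigl(\E\|\widehat q_K-q_K\|_4^4\bigr)^{1/3}\le c\,\eta^{1/4},
\]
which implies the claim.
\end{proof}

\begin{prop}\label{prop:red}
Let $\rho=\sqrt{27/32}$ if $K\in\mathcal C_n$, and $\rho=\pi^2/6-1$ if $K\in\mathcal S_n$. Then
\[
(\rho-2\varepsilon_n)\sqrt{\lambda(K)}\le1+\frac2n .
\]
\end{prop}

\begin{proof}
Let $X$ and $Y$ be independent and uniform in $K$ and $K^\circ$. Arrange the coordinates of each in increasing order, after taking absolute values if $K\in\mathcal C_n$. The resulting points still lie in $K$ and $K^\circ$, so their inner product is at most $1$. This means that
\[
Ns_Ks_{K^\circ}\ip{\widehat q_K}{\widehat q_{K^\circ}}\le1 .
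\]
Take expectations and use independence. Since $\|q_K\|_2=1$ and $\|\E\widehat q_{K^\circ}\|_2\le1$, Lemma \ref{lem:emp} and Proposition \ref{prop:line} give
\[
\E\ip{\widehat q_K}{\widehat q_{K^\circ}}=\ip{\E\widehat q_K}{\E\widehat q_{K^\circ}}
\ge\ip{q_K}{q_{K^\circ}}-2\varepsilon_n\ge\rho-2\varepsilon_n .
\]
To finish, note that $Ns_Ks_{K^\circ}=n\sigma_K\sigma_{K^\circ}=\frac n{n+2}\sqrt{\lambda(K)}$.
\end{proof}

\section{Coupling through a Gaussian vector}\label{sec:gauss}

Without symmetries the coordinates cannot be sorted, and we use optimal transport instead. Write $\T(X,Y)$ for the maximum of $\E\ip XY$ over all couplings of the laws of $X$ and $Y$. Let $G$ be a standard Gaussian vector in $\R^n$.

Call a density $e^{-V}$ regular if $V$ is smooth and $\alpha\,\mathrm{Id}\le\nabla^2V\le\alpha'\,\mathrm{Id}$ for some $0<\alpha\le\alpha'$. Let $T$ be the Brenier map \cite{Br} from the law of $G$ to a regular density, and let $\tau=DT$. Kipp and Milman \cite[Section 3 and Appendix A.1]{KM}, building on \cite{OAI}, proved that $\tau$ is bounded and that
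\begin{equation}\label{eq:km}
3\,\E\sum_{k=1}^n\|\partial_k\tau(G)\|_{\mathrm{HS}}^2\le\E\tr\tau(G)^2 .
\end{equation}

Suppose that the target is centered. Expand $T=\sum_{k\ge1}T_k$ in Hermite polynomials and put $b_k=\E|T_k(G)|^2$. Then \eqref{eq:km} says that $3\sum k(k-1)b_k\le\sum kb_k$, or
\[
\sum_{k\ge2}k(3k-4)\,b_k\le b_1 .
\]
Here $T_1(z)=Dz$ with $D=\E\tau(G)$. If the target is even, then $T$ is odd and $b_2=0$. Thus, as in \cite[Section 4]{KM},
\begin{equation}\label{eq:rem}
\E|T(G)-DG|^2\le\beta\tr D^2,
\end{equation}
where $\beta=\frac14$ in general and $\beta=\frac1{15}$ for even targets.

\begin{prop}\label{prop:gauss}
Let $X$ and $Y$ be centered random vectors in $\R^n$ with log-concave densities and covariance matrices $\Sigma_X,\Sigma_Y$. Then
\[
\T(X,Y)\ge\frac35\,\tr\bigl(\Sigma_X^{1/2}\Sigma_Y\Sigma_X^{1/2}\bigr)^{1/2}.
\]
If both densities are even, $3/5$ may be replaced by $7/8$.
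\end{prop}

\begin{proof}
Both sides are continuous with respect to the quadratic Wasserstein distance. Convolving with a narrow Gaussian, multiplying by a wide one and recentering, we may assume that both densities are regular; this preserves evenness.

Both sides are also unchanged when $(X,Y)$ is replaced by $(PX,P^{-\top}Y)$ with $P$ invertible. The function $M\mapsto\T(MX,G)$ on $n\times n$ matrices is convex, positively homogeneous, and positive for $M\ne0$. The same is true with $Y$ in place of $X$. Hence
\[
\T(PX,G)+\T(P^{-\top}Y,G)
\]
attains its minimum over invertible $P$, and we may assume that it does so at $P=\mathrm{Id}$.

Let $T$ and $\widetilde T$ be the Brenier maps to the laws of $X$ and $Y$. The number $\T(MX,G)$ is the maximum of $\tr(MR)$ over the compact convex set of the matrices $R=\E\,XG^\top$ arising from couplings. At $M=\mathrm{Id}$, uniqueness of the optimal coupling shows that the only maximizer is the symmetric matrix $\E\,T(G)G^\top=\E\,DT(G)$. So the function is differentiable at $\mathrm{Id}$, with this matrix as its gradient. The first order condition for the minimum is therefore
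\[
\E\,DT(G)=\E\,D\widetilde T(G)=:D .
\]

Put $a=\tr D^2$. The remainders $T(G)-DG$ and $\widetilde T(G)-DG$ are orthogonal to all linear functions of $G$. By \eqref{eq:rem} and the Cauchy--Schwarz inequality,
\[
\T(X,Y)\ge\E\ip{T(G)}{\widetilde T(G)}\ge(1-\beta)a,\qquad
\tr\Sigma_X,\ \tr\Sigma_Y\le(1+\beta)a .
\]
The trace in the statement is the trace norm of $\Sigma_X^{1/2}\Sigma_Y^{1/2}$, which is at most $\sqrt{\tr\Sigma_X\tr\Sigma_Y}\le(1+\beta)a$. The ratio $(1-\beta)/(1+\beta)$ equals $3/5$ or $7/8$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:upper}}\label{sec:proofs}

The body of Proposition \ref{prop:cube} lies in $\mathcal C_n$, so all its eigenvalues $\lambda_i$ coincide with $\lambda(K)$. The lower bound for $\lambda(K)$ increases with $n$ and exceeds $1.006$ at $n=600$. This proves Theorem \ref{thm:main}.

In Theorem \ref{thm:sharp}, the lower estimates for the two limits come from Propositions \ref{prop:cube} and \ref{prop:simplex}. The matching upper estimates come from Proposition \ref{prop:red}, since $\varepsilon_n\to0$ and $\varepsilon_n$ does not depend on $K$.

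For Theorem \ref{thm:upper}, let $X$ and $Y$ be uniform in $K$ and $K^\circ$, coupled in any way. Since $\E X=0$, and $\ip xy\le\|x\|_K\|y\|_{K^\circ}$ for the gauges of $K$ and $K^\circ$,
\[
\E\ip X{Y-\E Y}=\E\ip XY\le\bigl(\E\|X\|_K^2\ \E\|Y\|_{K^\circ}^2\bigr)^{1/2}=\frac n{n+2}.
\]
Thus $\T(X,Y-\E Y)\le n/(n+2)$. On the other hand,
\[
\tr\bigl(\Sigma_K^{1/2}\Sigma_{K^\circ}\Sigma_K^{1/2}\bigr)^{1/2}=\frac1{n+2}\sum_{i=1}^n\sqrt{\lambda_i}.
\]
Proposition \ref{prop:gauss}, applied to $X$ and $Y-\E Y$, gives both assertions. \qed

\end{document}
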